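\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\til}{\widetilde}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}

\title[Density Decay and the Ionization Energy]{The Decay Rate of the One-Electron Density and the Ionization Energy}
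\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state density of an atom or a molecule is widely expected to decay at the rate set by the ionization energy.
We show that this law is false as usually stated, and that generically the spin selection rule is the only obstruction.
For any number $N$ of electrons, any nuclei of total charge $Z>N-1$, and a generic local one-body perturbation, the spherically averaged density of every eigenstate with spin $S$ and energy $E<\Sigma$ satisfies
\[
\til\rho(r)=(C+o(1))\,r^{\frac{Z-N+1}{\sqrt{\Sigma-E}}-2}e^{-2\sqrt{\Sigma-E}\,r},\qquad C>0.
\]
Here $\Sigma$ is the lowest energy of the ion with spin $S\pm\frac12$, and the electron repulsion is exactly Coulombic.
For the neutral molecule with four protons on a large square, we prove that the ground state is nondegenerate and that its density decays strictly faster than the ionization energy predicts.
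\end{abstract}
\maketitle

\section{Introduction}
A basic principle of electronic structure theory says that the ionization energy can be read off from the tail of the ground state density~\cite{MPL,KD}.
It underlies the identification of the highest occupied Kohn--Sham level with minus the ionization energy~\cite{LPS,AvB}.
The corresponding upper bound on the density is a theorem of M.~and T.~Hoffmann-Ostenhof~\cite{HH}, sharpened by Ahlrichs et al.~\cite{AHOM}.
Matching lower bounds are available when the wave function is positive, that is, for two electrons and for bosons~\cite{AHOM,CS,Goto1}.

For three or more electrons there is no positivity, and the coefficient of the expected leading term might vanish.
Froese and Herbst~\cite{FH} showed that the decay rate in configuration space is determined by some threshold, which need not be the lowest one.
Fournais et al.~\cite{FHS} deduced a lower bound for the atomic density, with a loss of $\sqrt N$ in the exponent.
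Recently, Goto~\cite{Goto2} proved that the spherically averaged density has an exact exponential rate, and identified it with the ionization rate for three-electron atoms of large nuclear charge.
The sharp lower bound for fermionic ground states, polynomial factor included, is stated there as an expectation.
The purpose of this paper is to identify the rate for an arbitrary number of electrons.

We now fix the notation. The potential of finitely many fixed nuclei is
\[
V(x)=-\sum_l\frac{Z_l}{|x-R_l|},\qquad Z_l>0,\quad Z:=\sum_lZ_l .
\]
We consider external potentials $U=V+v$, where $v$ is real and continuous and $\|v\|_*:=\sup_x(1+|x|^2)|v(x)|$ is finite. The Hamiltonian of $n$ electrons is
\[
H_n(U)=\sum_{i=1}^n\bigl(-\Delta_i+U(x_i)\bigr)+\sum_{1\le i<j\le n}|x_i-x_j|^{-1}
\quad\text{on }\bigwedge^nL^2(\R^3;\C^2).
\]
Let $\cH_n^S$ be the subspace of total spin $S$, and let $E_n^S$ be the bottom of the spectrum on it. We set $E_0^0=0$, and $E_n^S=\infty$ if the spin $S$ does not occur. Put
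\[
E_n:=\min_SE_n^S,\qquad \Sigma_n^S:=\min\bigl\{E_{n-1}^{S-1/2},E_{n-1}^{S+1/2}\bigr\}.
\]
We use the HVZ and Zhislin theorems with symmetry~\cite{ZS,RS}: the essential spectrum on $\cH_n^S$ is $[\Sigma_n^S,\infty)$, and if $Z>n-1$ there are infinitely many eigenvalues below it.
The term $v$ does not affect their proofs, being negligible against the Coulomb tail.
Eigenvalues are numbered in increasing order, with multiplicity.

For a normalized eigenstate $H_N(U)\psi=E\psi$, define
\[
\rho(x):=N\sum_{\rm spins}\int|\psi(x_1,\dots,x_{N-1},x)|^2\,dx_1\cdots dx_{N-1},\qquad
\til\rho(r):=\int_{\s^2}\rho(r\omega)\,d\omega,
\]
and $\alpha_0:=\sup\{\alpha\ge0\colon e^{2\alpha|x|}\rho\in L^1(\R^3)\}$.
The principle recalled above asserts that a ground state has
\begin{equation}\label{eq.law}
\alpha_0^2=E_N^{\rm ion}:=E_{N-1}-E_N .
\end{equation}

Let $\mathcal V$ be any Banach or Fr\'echet space of real continuous functions such that the inclusion $C_c^\infty(\R^3;\R)\subset\mathcal V$ and the norm $\|\cdot\|_*$ are continuous. The Schwartz space is an example. The following is our main result.

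\begin{theorem}\label{thm.main}
Let $N\ge2$ and $Z>N-1$. For every spin $S$ of $N$ electrons and every $k\ge1$, there is an open dense set $\mathcal G_{S,k}\subset\mathcal V$ with the following property.
If $v\in\mathcal G_{S,k}$ and $E$ is the $k$th eigenvalue of $H_N(V+v)$ on $\cH_N^S$, then every normalized eigenstate in $\cH_N^S$ with energy $E$ satisfies
\begin{equation}\label{eq.main}
\til\rho(r)=(C+o(1))\,r^{\frac{Z-N+1}{\kappa}-2}e^{-2\kappa r},\qquad \kappa=\sqrt{\Sigma_N^S-E},
\end{equation}
as $r\to\infty$, with $0<C<\infty$.

Moreover, for given $S$ and $k$, the same conclusion can be achieved with $v=0$ by adding to $V$ finitely many nuclei of arbitrarily small total charge.
\end{theorem}

Only the external potential is perturbed. The interaction is not changed, and no coupling constant is assumed to be small.

\begin{remark}
By Baire's theorem, \eqref{eq.main} holds for all $S$ and $k$ at once on a dense $G_\delta$ set.
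On the open dense set $\bigcap_S\mathcal G_{S,1}$, a ground state of spin $S$ obeys \eqref{eq.law} if and only if the ion has a ground state of spin $S+\frac12$ or $S-\frac12$.
For spinless fermions, which correspond to $S=N/2$, there is no such condition, and the law holds on an open dense set.
The upper bound in \eqref{eq.main} holds for every $v$ and is essentially that of~\cite{AHOM}. The point of the theorem is that $C\ne0$.
\end{remark}

\begin{remark}
The closest earlier result is due to Herbst~\cite{Herbst}. He proved that, in the class of generalized $N$-body operators, the decay rate in configuration space is generically governed by the lowest threshold.
In that class one may vary potentials depending on several particles.
With only a function on $\R^3$ at our disposal, the statement becomes sensitive to the interaction.
Indeed, without repulsion a doubly excited Slater determinant decays faster than \eqref{eq.main}, and small changes of $v$ do not alter this.
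\end{remark}

\begin{remark}
Theorem~\ref{thm.main} applies to arbitrarily small perturbations of every neutral atom and positive ion. It does not decide whether a prescribed potential is generic. In particular, the question of~\cite{Goto2} for the unperturbed atom remains open.
\end{remark}

Our second result shows that $\Sigma_N^S$ cannot be replaced by $E_{N-1}$, not even generically.

\begin{theorem}\label{thm.square}
Let $V$ be the potential of four protons $(Z_l=1)$ at the corners of a square of side $R$, and let $R$ be sufficiently large.
Then the ground state of $H_4(V)$ is nondegenerate and has spin $0$, while every ground state of $H_3(V)$ has spin $\frac32$.
For both $N=4$ and $N=3$, every ground state satisfies
\[
\alpha_0^2>E_{N-1}-E_N .
\]
These statements persist under small changes of the positions and charges, and under the addition of $v$ with $\|v\|_*$ small.
\end{theorem}

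\begin{remark}
Chemists are aware that a spin mismatch would hide the ground state of the ion; see, e.g.,~\cite{Van}.
Theorem~\ref{thm.square} proves that this happens for the Schr\"odinger operator of a neutral molecule.
The mechanisms are Nagaoka's ferromagnetism~\cite{Nagaoka}, known from the Hubbard model, and antiferromagnetic exchange between distant atoms~\cite{Herring}.
\end{remark}

Theorem~\ref{thm.main} is proved in Section~\ref{sect.main}.
We suppose that the leading coefficient vanishes on an open set of potentials.
By analytic continuation it then also vanishes for certain very large potentials, concentrated near a distant sphere, which hardly move the low eigenvalues.
In a limit, these force the escaping electron to visit several copies of the sphere in a prescribed order, and each visit acts on the state by a resolvent of our choice.
Because of the Coulomb repulsion, the products of these resolvents generate every state of the ion that spin allows. This leads to a contradiction.
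The ingredients of the limit, namely thin conducting layers and potentials approximating a $\delta'$ interaction, are familiar for one particle~\cite{PS,ENZ}.
The idea of simulating other Hamiltonians by an external potential appears, for a different purpose, in~\cite{SV}.

Section~\ref{sect.square} contains the proof of Theorem~\ref{thm.square}. There we reduce the low spectrum to the Laplacian of a graph with $24$ vertices.

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}
Fix $N$, $S$ and $k$. We call $U=V+v$ \emph{admissible} if $Z>N-1$ and $\|v\|_*<\infty$. In this section the individual charges may have either sign, which does not affect the HVZ and Zhislin theorems.
Let $H$ be the restriction of $H_N(U)$ to $\cH_N^S$, let $E$ be its $k$th eigenvalue, and let $P$ be the eigenprojection.

Let $\fs\subset(\C^2)^{\otimes N}$ be the subspace of total spin $S$. We denote by $\cK$ the space of functions in $L^2(\R^{3N-3};\fs)$ that are antisymmetric in the first $N-1$ electrons, and by $K$ the operator $H_{N-1}(U)$ on $\cK$.
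Up to spin multiplicities, $K$ is the sum of the two sectors $S\pm\frac12$ of the ion.
Hence $\Sigma:=\Sigma_N^S$ is its lowest eigenvalue and is discrete. Let $\Pi$ be the eigenprojection.
As a $\cK$-valued function of $x=x_N$, any $\psi\in\Ran P$ solves
\begin{equation}\label{eq.channel}
(-\Delta_x+U(x)+K+W_x-E)\psi=0,\qquad W_x:=\sum_{i<N}|x-x_i|^{-1}.
\end{equation}
We write $\til W_x:=W_x-(N-1)/|x|$ and
\[
\kappa:=\sqrt{\Sigma-E},\quad \nu:=\frac{Z-N+1}{2\kappa},\quad w(r):=r^\nu e^{-\kappa r},\quad y(r):=\frac{r\,\psi(r\,\cdot)}{w(r)}\in L^2(\s^2;\cK).
\]
The mean of $y(r)$ over $\s^2$ is denoted by $\bar y(r)$.

We begin by defining the leading coefficient. Since complex potentials and modified kinetic energies will be needed, the first lemma is stated abstractly.
In it, $K$ is an $m$-sectorial operator on a Hilbert space $\cK$ with form domain $\mathcal Q$, and $\Pi$ is a finite rank projection with $K\Pi=\Sigma\Pi$ and $K^*\Pi^*=\overline\Sigma\Pi^*$. The $W_x\ge0$ are self-adjoint and uniformly bounded as forms on $\mathcal Q$.

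\begin{lemma}[Asymptotic amplitude]\label{lem.amp}
Suppose that for some $\delta>0$,
\begin{enumerate}
\item $\Re\kappa\ge\delta$ and $|\kappa|+|Z|+\|\Pi\|\le\delta^{-1}$;
\item $\Re\bigl[p^{-1}\<q,(K-\Sigma)q\>\bigr]\ge\delta\|q\|^2$ for $q\in\mathcal Q\cap\ker\Pi$ and $|p-\kappa|\le\delta/2$;
\item $\bigl|U(x)+Z/|x|\bigr|+\|\til W_x\Pi\|+\|\til W_x\Pi^*\|\le\delta^{-1}|x|^{-2}$ for $|x|>r_0$.
\end{enumerate}
Let $\psi\in H^1(|x|>r_0;\cK)\cap L^2(|x|>r_0;\mathcal Q)$ solve \eqref{eq.channel} weakly, and put $A:=\|y\|_{H^1(r_0,r_0+1)}$.
There are $r_*$ and $C$, depending only on $\delta$ and $N$, such that if $r_0\ge r_*$, then $a(\psi):=\lim_{r\to\infty}\Pi\bar y(r)$ exists and
\begin{equation}\label{eq.rate}
\|\Pi\bar y(r)-a(\psi)\|\le CA/r\qquad(r\ge r_0).
\end{equation}
If $\Pi$ is orthogonal, then $\|y(r)\|$ has a finite limit, which is positive when $a(\psi)\ne0$.
\end{lemma}

\begin{proof}
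With $p(r):=-w'/w=\kappa-\nu/r$, equation \eqref{eq.channel} reads
\begin{equation}\label{eq.y}
y''-2py'=\mathcal My,\qquad \mathcal M=K-\Sigma-r^{-2}\Delta_{\s^2}+\til W_x+O(r^{-2}),
\end{equation}
where the last term is scalar. In this proof we use the equivalent scalar product
\[
(f,g):=\<\Pi f,\Pi g\>+\<(1-\Pi)f,(1-\Pi)g\>
\]
and its norm. It is the usual one if $\Pi$ is orthogonal.
Let $q=(1-\Pi)y$. By (3), we have $(y,\til W_xy)=\<q,\til W_xq\>+O(r^{-2})\|y\|^2$. Hence (2) and $W_x\ge0$ give, for large $r$,
\[
\Re\bigl[p^{-1}(y,\mathcal My)\bigr]\ge(\delta-C/r)\|q\|^2-Cr^{-2}\|y\|^2\ge-Cr^{-2}\|y\|^2 .
\]
The function $\cE:=\|y\|^2-\Re[p^{-1}(y,y')]$ obeys
\begin{equation}\label{eq.Ebounds}
\|y\|^2\le2\cE+|p|^{-2}\|y'\|^2,\qquad \|y'\|^2\ge-4|p|^2\cE .
\end{equation}
Testing \eqref{eq.y} with multiples of $y$ shows that $\cE$ is locally absolutely continuous, and
\begin{align*}
\cE'&=-\Re(p^{-1})\|y'\|^2-\Re\bigl[p^{-1}(y,\mathcal My)\bigr]-\Re\bigl[(p^{-1})'(y,y')\bigr]\\
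&\le-\tfrac34\Re(p^{-1})\|y'\|^2+C_1r^{-2}\cE
\end{align*}
for $r\ge r_*$. Therefore $\mathcal F:=e^{C_1/r}\cE$ satisfies
\[
\mathcal F'\le-\tfrac34e^{C_1/r}\Re(p^{-1})\|y'\|^2\le3(\Re p)\mathcal F .
\]
If $\mathcal F$ were negative somewhere, $|\mathcal F|$ would grow at least like $|w|^{-3}$. This is impossible, since $|w|^2\cE$ is integrable.
Thus $\mathcal F$ is nonnegative and nonincreasing.
As $\mathcal F\le CA^2$ at some point of $(r_0,r_0+1)$, we get $\int_{r_0}^\infty\|y'\|^2\le CA^2$.
By \eqref{eq.Ebounds}, the $H^1$ norm of $y$ on every unit interval is at most $CA$, so $\sup\|y\|\le CA$.
Since $\int_r^{r+1}\|y'\|^2\to0$, we also have $\|y(r)\|^2\to\lim\mathcal F$.

Finally, $g:=\Pi\bar y$ satisfies $(w^2g')'=w^2\,O(Ar^{-2})$ by \eqref{eq.y} and (3). Because $g'\in L^2$, we may integrate from infinity. This gives $\|g'\|\le CAr^{-2}$ and hence \eqref{eq.rate}.
\end{proof}

Fix $\theta\in C_c^\infty(0,1)$ with integral one. For orthogonal $\Pi$, \eqref{eq.rate} shows that $a(\psi)=0$ if and only if
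\begin{equation}\label{eq.closed}
\Bigl|\int\theta(s-r)\<\phi,\bar y(s)\>\,ds\Bigr|\le\frac{CA}{r}\|\phi\|\qquad(r\ge r_0,\ \phi\in\Ran\Pi).
\end{equation}
In this form the condition passes to limits, provided that $\delta$ and $r_0$ are fixed and $A$ is bounded.

Next we introduce the large perturbations. Let $B_L$ be the ball of large radius $L$ about the origin, and $\Gamma:=\partial B_L$. A \emph{screen} of radius $L$ replaces the spatial one-electron space and its kinetic energy in one of two ways.

A \emph{smooth screen} is given by a smooth radial $m>0$ and a smooth $u\ge0$, with $m-1$ and $u$ supported in $\{L\le|x|\le L+1\}$. The space is $L^2(\R^3,m\,dx)$, and the form is
\[
\ft[f]:=\int\bigl(|\nabla f|^2+u|f|^2\bigr)m\,dx .
\]
Under the unitary map $f\mapsto\sqrt m f$, this amounts to adding to $U$ the potential
\begin{equation}\label{eq.gauge}
u+\Delta\sqrt m/\sqrt m\in C_c^\infty(\R^3).
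\end{equation}

A \emph{chain} is given by an integer $M\ge0$, smooth functions $u_1,\dots,u_M\ge0$ on $\Gamma$, and a coupling $\tau\ge0$. The space is $L^2(B_L)\oplus L^2(\Gamma)^{M}\oplus L^2(\R^3\setminus B_L)$. For $f=(f_0,\dots,f_{M+1})$ with components in $H^1$, the form is
\[
\ft[f]:=\sum_{j=0}^{M+1}\|\nabla f_j\|^2+\sum_{j=1}^M\int_\Gamma u_j|f_j|^2+\tau\sum_{j=0}^M\int_\Gamma|f_{j+1}-f_j|^2 .
\]
The gradient on $\Gamma$ is tangential, and $f_0$, $f_{M+1}$ enter the last sum through their traces.

In both cases each electron still has a position in $\R^3$. We define the many-electron form $\fq$ as $\sum_i\ft_i$ plus the usual potential energy. It is well defined, because
\begin{equation}\label{eq.formbound}
\bigl(|x-x'|^{-1}-\Lambda\bigr)_+\le\eta(\Lambda)(\ft+1),\qquad \lim_{\Lambda\to\infty}\eta(\Lambda)=0,
\end{equation}
uniformly in $x'$ and in the screen. To see this, apply H\"older's inequality and $H^1\subset L^6$ on $B_L$, on the exterior region, and on each sphere in between. The left side is uniformly small in $L^{3/2}$ on each of these sets.
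We keep the letters $H,K,E,\Sigma,P,\Pi$ for perturbed and screened systems.

Given an admissible reference potential $U$, let $\mathsf I$ be the set of indices of the eigenvalues of $H$ equal to $E$, and $\mathsf I'$ the set of indices of the eigenvalues of $K$ equal to $\Sigma$.
Let $g_0>0$ be the smallest of the gaps that separate $E$ and $\Sigma$ from the rest of the respective spectra. We call a perturbed or screened system
\begin{itemize}
\item \emph{close}, if the first $\max\mathsf I+1$ min-max values of $H$ and the first $\max\mathsf I'+1$ of $K$ have moved by less than $g_0/3$;
\item \emph{unsplit}, if it is close and each of the groups $\mathsf I$, $\mathsf I'$ is still a single eigenvalue;
\item \emph{null}, if it is unsplit and $a(\psi)=0$ for all $\psi\in\Ran P$.
\end{itemize}

\begin{lemma}[Uniform localization]\label{lem.loc}
For sufficiently large $L$, all screens of radius $L$ are close. The unsplit ones satisfy the hypotheses of Lemma~\ref{lem.amp} with $r_0=L+2$ and with $\delta$ independent of $L$ and of the screen.

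For a chain with $\tau=0$, the form $\fq-E$ is bounded below by a positive constant on the states in the spin $S$ sector that vanish on $B_L^N$. If this chain is unsplit, then $\Ran\Pi$ is supported in $B_L^{N-1}$, and one may take $r_0=L$.
\end{lemma}

\begin{proof}
Let $(n,S')$ be $(N,S)$ or $(N-1,S\pm\frac12)$. For large $\ell\le L$, take a smooth partition $\chi^2+\til\chi^2=1$ with $\chi=1$ on $B_{\ell/4}$ and $\chi=0$ outside $B_{\ell/2}$. We apply the IMS formula in every electron.
An electron localized by $\til\chi$ contributes at least $-C/\ell$, because $\ft$ and the repulsion are nonnegative.
If there are $i\ge1$ such electrons, the spin $S''$ of the others is linked to $S'$ by $i$ steps of size $\frac12$, and so $E_{n-i}^{S''}\ge\Sigma_n^{S'}$. With $f_{\rm in}:=\chi^{\otimes n}f$, we obtain
\begin{equation}\label{eq.IMS}
\fq[f]\ge\<f_{\rm in},H_n(U)f_{\rm in}\>+\Sigma_n^{S'}\bigl(\|f\|^2-\|f_{\rm in}\|^2\bigr)-C\ell^{-1}\|f\|^2,
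\end{equation}
where $\Sigma_n^{S'}$ refers to $U$.
Taking $\ell=L$, we see that no min-max value decreases by more than $C/L$.
Trial functions with compact support in $B_L^n$ show that each increases by at most $o(1)$. This proves closeness.
For $\tau=0$, the functions supported in $B_L^n$ form a reducing subspace, and \eqref{eq.IMS} with $f_{\rm in}=0$ gives the assertions about $\fq-E$ and $\Ran\Pi$.

Hypotheses (1) and (2) are now clear. For (3), let $\phi\in\Ran\Pi$ be normalized, and let $F=\epsilon\sum_{i<N}|x_i|$.
We combine \eqref{eq.IMS}, for a large fixed $\ell$, with Agmon's identity~\cite{Agmon}
\[
\fq[e^F\phi]-\Sigma\|e^F\phi\|^2=\bigl\||\nabla F|e^F\phi\bigr\|^2 ,
\]
applied first to bounded truncations of $F$. The identity holds for chains as well, since $F$ takes the same value on all copies of $\Gamma$.
For small $\epsilon$, it follows that $e^F\phi$ is bounded in form norm, uniformly in $L$ and the screen.
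Now $\bigl||x-x_i|^{-1}-|x|^{-1}\bigr|\le2|x_i||x|^{-2}$ when $|x_i|\le|x|/2$.
The remaining region contributes $O(e^{-\epsilon|x|/2})$ to $\|\til W_x\phi\|$. Here the singularity is controlled by Hardy's inequality on the unit ball about $x$ if $|x|\ge L+2$, and on $B_L$ if $\tau=0$.
\end{proof}

The screen $m=1$, $u=0$ shows that Lemma~\ref{lem.amp} applies to every admissible $U$. Since $r^2\til\rho=Nw^2\|y\|^2$, we conclude that
\begin{equation}\label{eq.upper}
\text{\eqref{eq.main} always holds with }0\le C<\infty,\text{ and }C>0\text{ if }a(\psi)\ne0 .
\end{equation}
The same proof gives uniform constants for unsplit potentials that are near $U$ in $L^2+L^\infty$, have the same $Z$, and differ from $-Z/|x|$ by a uniform $O(|x|^{-2})$ outside a fixed ball. By \eqref{eq.rate}, the linear map $a\circ P$ is continuous on such families.

\begin{lemma}[Analytic continuation]\label{lem.analytic}
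Let $U_z$ be admissible and close for $z$ in a connected open subset of $\R^d$. Suppose that $z$ enters only through the charges and through a continuous term of fixed compact support, and that the dependence is real analytic.
If $U_z$ is null on a nonempty open set, then it is null for all $z$.
\end{lemma}

\begin{proof}
By analytic perturbation theory~\cite{Kato}, the total projections $P_z,\Pi_z$ of the two groups and the mean eigenvalues $E_z,\Sigma_z$ are holomorphic near each real point $z_0$.
The operators $(H_z-E_z)P_z$ and $(K_z-\Sigma_z)\Pi_z$ vanish on a real open set, hence identically.

The hypotheses of Lemma~\ref{lem.amp} hold uniformly for complex $z$ near $z_0$. Indeed, (1) is clear. If $\Pi_zq=0$, then $\|\Pi_{z_0}q\|=O(|z-z_0|)\|q\|$, and therefore
\[
\<q,(K_z-\Sigma_z)q\>=\bigl(1+O(|z-z_0|)\bigr)\<q,(K_{z_0}-\Sigma_{z_0})q\>,
\]
where the last factor is at least $c\|q\|_{H^1}^2$. This gives (2).
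By the Combes--Thomas estimate~\cite{CT}, $e^F\Pi_ze^{-F}$ is uniformly bounded from $L^2$ to $H^1$ for small $\epsilon$. Since $\Ran\Pi_z=\Pi_z\Ran\Pi_{z_0}$ and $\Pi_z^*=\Pi_{\bar z}$, (3) follows as before.

For fixed $\psi$, \eqref{eq.rate} now exhibits $a(P_z\psi)$ as a locally uniform limit of the holomorphic functions $\int_r^{r+1}\Pi_z\bar y_z(s)\,ds$. The identity theorem finishes the proof.
\end{proof}

The heart of the matter is the following statement.

\begin{proposition}\label{prop.key}
Let $U$ be admissible. Every neighborhood of zero in $C_c^\infty(\R^3;\R)$ contains a function $u$ such that $U+u$ is not null.
\end{proposition}

We need three more lemmas. In all of them $L$ is fixed and as large as Lemma~\ref{lem.loc} requires.

\begin{lemma}[Thin layers]\label{lem.thin}
If all smooth screens of radius $L$ are null, then so are all chains of radius $L$ with $\tau>0$.
\end{lemma}

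\begin{proof}
For small $h>0$, let $J_0,I_1,J_1,\dots,I_M,J_M$ be consecutive intervals of length $h$ starting at $L$. Smoothing the function that equals $1/h$ on the $I_j$, $\tau h$ on the $J_j$, and $1$ elsewhere, we find weights $m=m_h$, equal to $1$ off these intervals, such that
\begin{equation}\label{eq.layers}
\int_{I_j}m\,dr\to1,\quad\int_{I_j}\frac{dr}m\to0,\qquad
\int_{J_j}m\,dr\to0,\quad\int_{J_j}\frac{dr}m\to\frac1\tau
\end{equation}
as $h\to0$. Put $u(r\omega)=\sum_j\vartheta_j(r)u_j(L\omega)$, where $\vartheta_j\in C_c^\infty(I_j;[0,1])$ and $\int\vartheta_jm\,dr\to1$.
Denote the forms of this screen by $\ft_h,\fq_h$, and those of the chain by $\ft,\fq$. Let $\|f\|_1^2$ be the kinetic energy of $f$ plus $\|f\|^2$.

We define a map $\Phi_h$ into the space of the chain. The component $f_0$ is the restriction of $f$ to $B_L$. For $1\le j\le M$, $f_j(L\omega)$ is the mean of $f(r\omega)$ over $I_j$ with respect to $m\,dr$. Finally, $f_{M+1}(r\omega):=f((r+(2M+1)h)\omega)$.
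On every interval $I$ of a ray,
\begin{equation}\label{eq.osc}
\sup_{r,r'\in I}|f(r\omega)-f(r'\omega)|^2\le\int_I\frac{dr}m\int_I|\partial_rf|^2m\,dr .
\end{equation}
Together with the trace theorem on $B_L$, this bounds $\|f(r\,\cdot)\|_{L^2(\s^2)}$ by $C\|f\|_1$ throughout the layers. By \eqref{eq.layers}, the layers $J_j$ thus carry mass $o(1)\|f\|_1^2$, and on $I_j$ the function $f$ differs from $f_j$ by $o(1)\|f\|_1$. We obtain
\begin{equation}\label{eq.Phi}
\begin{gathered}
\|\Phi_h\|\le1+o(1),\qquad \<\Phi_hf,g\Phi_hf\>=\<f,gf\>+o(1)\|f\|_1^2,\\
\ft[\Phi_hf]\le\ft_h[f]+o(1)\|f\|_1^2 ,
\end{gathered}
\end{equation}
uniformly over functions $g$ with a common bound and modulus of continuity. For the last inequality, use Jensen's inequality for the tangential gradients and \eqref{eq.osc} for the differences $f_{j+1}-f_j$.

These estimates remain valid for vector-valued $f$, so we can apply them to one electron at a time. By \eqref{eq.formbound}, the potential energy is bounded and uniformly continuous up to an arbitrarily small form. Hence $\Phi_h^{\otimes n}$ preserves the squared norm and the potential energy up to $o(1)\|f\|_1^2$, and
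\begin{equation}\label{eq.liminf}
\fq[\Phi_h^{\otimes n}f]\le\fq_h[f]+o(1)\|f\|_1^2 .
\end{equation}

Conversely, let $f=(f_0,\dots,f_{M+1})$ be smooth up to the boundary, with bounded support. Define $\Psi_hf$ to be $f_0$ on $B_L$, $f_j$ on the layer $I_j$, and the radial translate of $f_{M+1}$ outside. On $J_j$, interpolate affinely in the variable $\int dr/m$.
Then $\Phi_h\Psi_hf=f$, $\|\Psi_hf\|\to\|f\|$ and $\ft_h[\Psi_hf]\to\ft[f]$.
It follows that the norm and the energy of $\Psi_h^{\otimes n}f$ converge to those of $f$ for finite sums of products of such functions. These sums are a form core.

Both maps commute with permutations and spin. Hence the min-max values of $H$ and $K$ converge to those of the chain, and the chain is unsplit.
Let $\lambda_i$ denote the eigenvalues of the chain. By \eqref{eq.liminf}, the images of the first $i$ eigenvectors are asymptotically orthonormal, with total energy at most $\lambda_1+\dots+\lambda_i+o(1)$. If $\lambda_i<\lambda_{i+1}$, their span therefore converges to the span of the first $i$ eigenvectors of the chain.
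Using the gaps on both sides of $\mathsf I$, and the gap above $\mathsf I'$, we see that the images of $\Ran P$ and $\Ran\Pi$ converge to the corresponding spaces of the chain.

The integral in \eqref{eq.closed} is the scalar product of $\psi$ with $\phi\otimes\zeta$, where $\zeta$ is smooth, is supported outside $B_{L+2}$, and depends continuously on $\kappa$. Such products are asymptotically preserved by $\Phi_h^{\otimes N}$. The constants in \eqref{eq.closed} do not depend on $h$, by Lemma~\ref{lem.loc}. Thus \eqref{eq.closed} holds for the chain.
\end{proof}

Suppose from now on that all chains with $\tau>0$ are null. By continuity, the chains with $\tau=0$ are unsplit.
Until the end of the proof of Proposition~\ref{prop.key}, the symbols $E,\Sigma,P,\Pi$ refer to $\tau=0$. By Lemma~\ref{lem.loc}, they belong to the Neumann problems on $B_L^N$ and $B_L^{N-1}$, and do not depend on $M$ or the $u_j$.

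Let $\cK_0$ be the analogue of $\cK$ on $B_L^{N-1}$, and let $K_0$ be the Neumann Hamiltonian of the ion. Denote by $\gamma$ the trace on $\{x_N\in\Gamma\}$. We define
\[
\cA:=-\Delta_\Gamma+U(x)+K_0+W_x-E\quad\text{on }\mathcal X:=L^2(\Gamma;\cK_0),
\]
and, for $\cK_0$-valued functions on $\{|x|>L\}$,
\[
\fl[f]:=\int_{|x|>L}\Bigl(\|\nabla_xf\|^2+\<f,(U(x)+K_0+W_x-E)f\>\Bigr)dx .
\]
Both are strictly positive, since $U(x)+K_0-E\ge c$ for $|x|\ge L$, with $c>0$ independent of $L$.
For $\xi\in\mathcal X$, let $\mathcal R\xi$ be the function with $\fl(g,\mathcal R\xi)=\<\gamma g,\xi\>$ for all $g$.
It solves \eqref{eq.channel} on $\{|x|>L\}$, with $K_0$ in place of $K$. By Lemma~\ref{lem.amp}, $a(\mathcal R\xi)$ is a bounded linear function of $\xi$.

\begin{lemma}[Weak coupling]\label{lem.weak}
We have $a(\mathcal R\xi)=0$ for every vector of the form
\begin{equation}\label{eq.word}
\xi=(\cA+u_M)^{-1}\cdots(\cA+u_1)^{-1}\gamma\psi,\qquad \psi\in\Ran P,
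\end{equation}
where $M\ge0$ and the $u_j\ge0$ are smooth.
\end{lemma}

\begin{proof}
The form of the corresponding chain is $\fq_0+\tau\mathfrak d$, where $\mathfrak d$ is bounded on the form domain of $\fq_0$. By regular perturbation theory, $\psi_\tau:=P_\tau\psi\to\psi$ in form norm, $\Pi_\tau\to\Pi$, and the eigenvalues converge.

The $N$-electron space splits into sectors $(j_1,\dots,j_N)$, according to the component occupied by each electron. Call $j_1+\dots+j_N$ the degree of the sector.
The form $\fq_0$ preserves sectors, and $\mathfrak d$ changes the degree by at most one.
Let $\psi_\tau^{\ge d}$ be the part of $\psi_\tau$ of degree at least $d$. For $d\ge1$, the eigenvalue equation gives
\[
(\fq_0-E_\tau)[\psi_\tau^{\ge d}]=-\tau\,\mathfrak d(\psi_\tau^{\ge d},\psi_\tau^{\ge d-1}).
\]
The left side controls the form norm, by Lemma~\ref{lem.loc}. Induction yields $\psi_\tau^{\ge d}=O(\tau^d)$ in that norm.

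Let $\psi_{\tau,j}$ be the component in the sector $(0,\dots,0,j)$. The only sector of lower degree coupled to it is $(0,\dots,0,j-1)$. Hence, in the sense of forms and with traces where needed,
\[
(\cA+u_j)\psi_{\tau,j}=\tau\psi_{\tau,j-1}+o(\tau^j)\quad(1\le j\le M),\qquad
\psi_{\tau,M+1}=\tau\mathcal R\psi_{\tau,M}+o(\tau^{M+1}).
\]
Every other sector with $j_N=M+1$ has degree at least $M+2$. Consequently, on $\{|x_N|>L\}$, the function $\tau^{-M-1}\psi_\tau$ converges in form norm to $\mathcal R\xi$. It satisfies \eqref{eq.closed} with uniform constants, and hence so does the limit.
\end{proof}

The next lemma is the only place where the repulsion is essential.

\begin{lemma}[Cyclicity]\label{lem.cyclic}
The vectors \eqref{eq.word} span a dense subspace of $\mathcal X$.
\end{lemma}

\begin{proof}
Let $T$ be the orthogonal projection onto their closed span. It commutes with the self-adjoint operators $(\cA+u)^{-1}$. Therefore it commutes with $\cA$ and with multiplication by functions on $\Gamma$, so it is given by a field of projections $T(x)$ on $\cK_0$.

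We first show that $T(x)$ is constant. Let $f=Tf$ and $g=(1-T)g$ lie in the domain of the form $\mathfrak a$ of $\cA$, and let $\chi$ be smooth and real. Since $\<g(x),f(x)\>=0$ almost everywhere,
\begin{equation}\label{eq.parallel}
0=\mathfrak a(\chi g,f)-\mathfrak a(g,\chi f)=\int\nabla\chi\cdot\bigl(\<g,\nabla f\>-\<\nabla g,f\>\bigr)=2\int\<g,\nabla\chi\cdot\nabla f\> .
\end{equation}
The same holds with $f$ and $g$ interchanged. Thus $T$ commutes with every operator $\nabla\chi\cdot\nabla$. It therefore maps constant functions in the form domain to constant functions, and we may regard $T$ as a projection on $\cK_0$.

Next, take $f=Y(x)\zeta$ and $g=\zeta'$, where $Y$ is a spherical harmonic and $\zeta=T\zeta$, $\zeta'=(1-T)\zeta'$ are in the form domain of $K_0$. Then $\mathfrak a(g,f)=0$ reads
\[
\int_\Gamma Y(x)\<\zeta',(K_0+W_x)\zeta\>=0 .
\]
For $Y=1$, the integral of $W_x$ is a constant by Newton's theorem. Hence $T$ commutes with $K_0$.
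For the other $Y$, the multipole expansion shows that $T$ commutes with multiplication by $\sum_{i<N}\mathsf p(x_i)$, for every harmonic polynomial $\mathsf p$.
These sums determine the potential $\sum_i|x-x_i|^{-1}$ for large $|x|$. By analyticity they determine its singularities, and so the points $x_i$ up to order.
By the Stone--Weierstrass theorem, $T$ commutes with all symmetric continuous functions on $\overline B_L^{\,N-1}$.

On a small ball in $B_L^{N-1}$ that is disjoint from its permuted copies, an element of $\cK_0$ is an arbitrary $\fs$-valued function. There $T$ is multiplication by a matrix-valued function.
The computation \eqref{eq.parallel}, now for $K_0$ and symmetric $\chi$, shows that this matrix is locally constant.
The set of configurations of distinct points in $B_L$ is connected. Hence $T$ is a fixed projection on the spin space $\fs$.

Finally, let $\psi\in\Ran P$. Each spin component of $(1-T)\psi$ solves the Neumann eigenvalue equation on $B_L^N$, and has zero trace on $\{x_N\in\Gamma\}$. Its extension by zero is then a weak solution on $B_L^{N-1}\times\R^3$.
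Off the Coulomb singularities this domain is connected and the potential is locally bounded, so unique continuation~\cite[Thm.~XIII.57]{RS} gives $(1-T)\psi=0$.
The values of all $\psi\in\Ran P$ span a nonzero subspace of $\fs$ that is invariant under spin rotations and all permutations of the $N$ spins.
By Schur--Weyl duality, $\fs$ is irreducible under this joint action. Thus $T=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.key}]
Suppose that $U+u$ is null for all $u$ near zero. Given a smooth screen $(m,u)$ of radius $L$, consider the screens $(1+t(m-1),tu)$ for $0\le t\le1$.
They are close by Lemma~\ref{lem.loc}. Their potentials \eqref{eq.gauge} are analytic in $t$ and tend to zero in $C_c^\infty$ as $t\to0$.
By Lemma~\ref{lem.analytic}, every smooth screen is null.
Lemmas~\ref{lem.thin}--\ref{lem.cyclic} then give $a(\mathcal R\xi)=0$ for all $\xi\in\mathcal X$.
The functions $\mathcal R\xi$ are dense in the $\fl$-orthogonal complement of $\ker\gamma$. Therefore $a$ vanishes on this complement.

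Choose a normalized $\phi\in\Ran\Pi$ and put $f_*(x):=|x|^{-1}w(|x|)\phi$. Let $f$ be the projection of $f_*$ onto the complement. Then $\gamma f=\gamma f_*$, and
\[
c\|f\|_{H^1(|x|>L;\cK_0)}^2\le\fl[f]\le\fl[f_*]\le Cw(L)^2,
\]
with constants independent of $L$. Thus Lemma~\ref{lem.amp} applies to $f$ with $r_0=L$, $A\le C$ and $\bar y(L)=\phi$. Since $a(f)=0$, \eqref{eq.rate} gives $1\le C/L$. For large $L$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The integers $\rank P$ and $\rank\Pi$ are upper semicontinuous functions of $v$. Hence the set $\mathcal O\subset\mathcal V$ on which both are locally constant is open and dense. Define
\[
\mathcal G_{S,k}:=\{v\in\mathcal O\colon a\circ P\ne0\}.
\]
This set is open, because $a\circ P$ is continuous on $\mathcal O$. It is dense by Proposition~\ref{prop.key}, applied to $U=V+v$ with $v\in\mathcal O$.
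For $v\in\mathcal G_{S,k}$, \eqref{eq.upper} gives one eigenstate that satisfies \eqref{eq.main}.
Since $E$ does not split under any small perturbation $u\in C_c^\infty$, first order perturbation theory shows that $P\sum_iu(x_i)P$ is a multiple of $P$.
Thus all normalized states in $\Ran P$ have the same density. This proves the first assertion.

For the second, consider the potentials obtained from $V$ by adding finitely many positive charges with sum less than $\epsilon$. Choose among them a potential $U$ that minimizes $\rank P+\rank\Pi$.
Adding further positive charges with sufficiently small sum gives an unsplit potential, which is again a minimizer. Suppose that all of these are null.

For fixed points $R_l'$, consider the real vectors $(z_l)$ for which $\sum_lz_l$ is small and $\sum_lz_l|x-R_l'|^{-1}$ is small in $L^2+L^\infty$. They form a convex open set, and the required smallness does not depend on the points.
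By Lemma~\ref{lem.analytic}, $U-\sum_lz_l|x-R_l'|^{-1}$ is null on this whole set.
Every $u\in C_c^\infty$ equals $-(4\pi|x|)^{-1}*\Delta u$. Discretizing $\Delta u$, we obtain $u$ as an $L^2$ limit of such sums, with $\sum_lz_l=0$ and with a uniform bound $O(|x|^{-2})$ at infinity.
By continuity, $U+u$ is null for all small $u$, contrary to Proposition~\ref{prop.key}.

Hence some minimizer has $a\circ P\ne0$. For this minimizer, $E$ does not split when a small nucleus is added at any point. All normalized states in $\Ran P$ therefore have the same potential $\rho*|x|^{-1}$, and so the same density.
\end{proof}

\section{Four protons at large distances}\label{sect.square}
This section is devoted to Theorem~\ref{thm.square}. Let $b_1,\dots,b_4$ be the corners of the unit square, so that the protons sit at $Rb_l$.
For $n\in\{3,4\}$, we now write $H$ for the operator $H_n(V)$ on $L^2(\R^{3n})$, without spin or statistics. Let $e$ be its lowest eigenvalue and $\Omega>0$ its normalized ground state. All limits refer to $R\to\infty$.

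A \emph{well} is an injective map $s\colon\{1,\dots,n\}\to\{1,\dots,4\}$, and its center is $X_s:=(Rb_{s(i)})_{i\le n}$. In both cases there are $24$ wells. Put
\[
D(s,s'):=\sum_i|b_{s(i)}-b_{s'(i)}|,\qquad \ell:=n-2 .
\]
We call two wells adjacent if $D(s,s')=\ell$. For $n=3$, this means that one electron moves along a side to the empty corner. For $n=4$, it means that the two electrons on one side are exchanged.
All other pairs of distinct wells have $D\ge\sqrt2\,\ell$. Each well has $2\ell$ neighbors. Let $\mathcal L\ge0$ be the Laplacian of this graph.

Let $\varphi$ be the positive normalized Dirichlet ground state of $-\Delta-|x|^{-1}$ on $B_{\sqrt R}$, extended by zero. It converges to the hydrogen ground state, whose energy is $-\frac14$, and is bounded in $L^1\cap L^\infty$.
The functions $\phi_s:=\prod_i\varphi(x_i-Rb_{s(i)})$ are orthonormal. Let $Q$ be the projection onto their span, and let $\mathcal N$ be the number of electrons outside the four balls $Rb_l+B_{\sqrt R}$.

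\begin{lemma}\label{lem.coercive}
We have $e=-n/4+o(1)$. For each $0<\beta<\frac12$ there is $c>0$ such that, for large $R$,
\begin{equation}\label{eq.coercive}
H+Q-e-\beta^2\mathcal N\ge c .
\end{equation}
\end{lemma}

\begin{proof}
Use the IMS formula to localize each electron either in one of the four balls or at distance at least $\sqrt R/2$ from all protons. The localization error is $o(1)$.
Suppose that a piece has $n_l$ electrons in the $l$th ball and $n_0$ of the latter kind. On it, $H-\beta^2\mathcal N$ is at least $\sum_le(n_l)-\beta^2n_0-o(1)$, where $e(j)$ is the lowest energy of $j$ distinguishable electrons and one proton.
We have $e(0)=0$ and $e(1)=-\frac14$, while $e(j)>-j/4$ for $j\ge2$ because of the repulsion.
So the bound exceeds $-n/4$ by a positive constant, unless the piece corresponds to a well $s$.
For such a piece $f_s$ of $f$, the gap $\frac3{16}$ of hydrogen gives the lower bound
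\[
\bigl(-\tfrac n4+\tfrac3{16}\bigr)\|f_s\|^2-\tfrac3{16}|\<\phi_s,f\>|^2-o(1)\|f\|^2 ,
\]
and also the bound $(-n/4-o(1))\|f_s\|^2$. Summing over the pieces, and using $\phi_s$ as a trial function for $e$, proves the lemma.
\end{proof}

We shall use the Birman--Schwinger matrix
\[
G(z):=Q(H+Q-z)^{-1}Q\quad\text{on }\Ran Q\cong\C^{24}.
\]
For $z$ near $e$, the projection $Q$ maps $\ker(H-z)$ bijectively onto $\ker(1-G(z))$. This respects permutation symmetry.
If $z=e+o(1)$, then $(H+Q-z)^{-1}\phi_s=\phi_s+o(1)$, as one sees by applying $H+Q-z$ to a product of hydrogen ground states. Hence
\begin{equation}\label{eq.Gprime}
G(z)=1+o(1),\qquad G'(z)=1+o(1).
\end{equation}
By symmetry, $\<\phi_s,\Omega\>$ does not depend on $s$. It is bounded below by a positive constant, by \eqref{eq.coercive} applied to $\Omega$.

To identify $G(e)$ we need a lower bound for $\Omega$, in the spirit of~\cite{CS}.

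\begin{lemma}\label{lem.lower}
Let $X$ be obtained from $X_s$ by moving one electron a distance $\varrho\le R$. Then $\Omega\ge e^{-\varrho/2-o(R)}$ on the ball of radius $3\sqrt R$ about $X$.
\end{lemma}

\begin{proof}
The Harnack inequality~\cite{AS} holds on unit balls with a constant independent of $R$, since the potential is uniformly in the Kato class. Thus
\begin{equation}\label{eq.harnack}
\Omega(X')\le e^{C(1+|X'-X''|)}\Omega(X'')\quad\text{for all }X',X''.
\end{equation}
In particular, $\<\phi_s,\Omega\>\ge c$ implies $\Omega(X_s)\ge e^{-C\sqrt R}$.
Suppose that the first electron is moved, and put
\[
g(x):=\int\Omega(x,x_2,\dots,x_n)\prod_{i\ge2}\varphi(x_i-Rb_{s(i)})\,dx_i .
\]
On $\R^3$ we have $(-\Delta-|x|^{-1})\varphi\le(-\frac14+o(1))\varphi$ in the sense of distributions.
If $\varrho=|x-Rb_{s(1)}|$ is less than $R':=R-2\sqrt R$, all repulsion terms are $O(R^{-1/2})$ on the support of the integrand. The remaining attraction terms have a favorable sign.
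The equation $H\Omega=e\Omega$ therefore gives $(-\Delta+\beta^2)g\ge0$ in this region, with some $\beta=\frac12+o(1)$. By the maximum principle,
\[
g(x)\ge e^{-C\sqrt R}\,\frac{\sinh\beta(R'-\varrho)}{\varrho\,\sinh\beta(R'-1)}\qquad(1\le\varrho\le R').
\]
This is $e^{-\varrho/2-o(R)}$ for $\varrho\le R'-1$. Applying \eqref{eq.harnack} over distances $O(\sqrt R)$ completes the proof.
\end{proof}

\begin{proposition}\label{prop.graph}
There is $t=e^{-\ell R/2+o(R)}$ such that $1-G(e)=t(\mathcal L+o(1))$.
\end{proposition}

\begin{proof}
Write $G=G(e)$, fix a well $s$, and let $f:=(H+Q-e)^{-1}\phi_s$.
Let $d_l(x)$ be the distance from $Rb_l$ to $x$ when length inside the four balls is not counted, truncated at $2R$. Put $F:=\beta\sum_id_{s(i)}(x_i)$ with $\beta<\frac12$.
Then $|\nabla F|^2\le\beta^2\mathcal N$. On the support of $\phi_{s'}$, the function $F$ is constant and equal to $\beta RD(s,s')+O(\sqrt R)$, and it is zero for $s'=s$. In particular, $e^F$ commutes with $Q$.
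Agmon's identity and \eqref{eq.coercive} give $c\|e^Ff\|^2\le\<e^{2F}f,\phi_s\>\le\|e^Ff\|$. Since $\beta<\frac12$ is arbitrary,
\begin{equation}\label{eq.offdiag}
|G_{ss'}|\le e^{-RD(s,s')/2+o(R)}.
\end{equation}
The symmetries of the square and the permutations act transitively on the edges of the graph. So $G_{ss'}$ has the same real value $t$ for all adjacent pairs.
Moreover, $G$ fixes the constant vector $Q\Omega$, which determines its diagonal. Hence
\begin{equation}\label{eq.GL}
1-G=t\mathcal L+O\bigl(e^{-\sqrt2\,\ell R/2+o(R)}\bigr).
\end{equation}

It remains to bound $t$ from below. The ground state representation gives
\begin{equation}\label{eq.gsr}
(1-G)_{ss}\ge(G-G^2)_{ss}=\<f,(H-e)f\>=\int\Omega^2|\nabla(f/\Omega)|^2 .
\end{equation}
Let $s'$ be adjacent to $s$. If $n=3$, join $X_s$ to $X_{s'}$ by a segment. If $n=4$, use two segments, moving the two exchanged electrons one after the other.
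Each point of the path arises from $X_s$ or $X_{s'}$ by moving one electron at most $\ell R/2$.
By Lemma~\ref{lem.lower}, $\Omega^2\ge e^{-\ell R/2-o(R)}$ on the $3\sqrt R$-neighborhood $\mathcal T$ of the path.

The probability densities proportional to $\phi_s\Omega$ and $\phi_{s'}\Omega$ are supported in $\mathcal T$ and bounded in $L^2$. The corresponding means of $f/\Omega$ differ by $(G_{ss}-G_{s's})/\<\phi_s,\Omega\>$, which is at least $\frac12$ by \eqref{eq.Gprime}.
The set $\mathcal T$ is a union of at most two convex sets of diameter $O(R)$ with a common unit ball. Its Poincar\'e constant is therefore polynomial in $R$, and $\int_{\mathcal T}|\nabla(f/\Omega)|^2\ge R^{-C}$.
Now \eqref{eq.gsr} and \eqref{eq.GL} yield $t\ge e^{-\ell R/2-o(R)}$. Together with \eqref{eq.offdiag} and \eqref{eq.GL}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.square}]
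We restore the spin and restrict to antisymmetric states of total spin $S$. Let $\mu_n^S$ be the lowest eigenvalue of $\mathcal L$ on the corresponding subspace of $\C^{24}\otimes(\C^2)^{\otimes n}$.
By Proposition~\ref{prop.graph} and \eqref{eq.Gprime}, we have $1-G(e+t\mu)=t(\mathcal L-\mu+o(1))$ for bounded $\mu$. It follows that
\[
E_n^S=e+t\bigl(\mu_n^S+o(1)\bigr),
\]
and that $E_n^S$ is simple in its sector if $\mu_n^S$ is.

Let $n=3$. A move to the empty corner preserves the cyclic order of the three electrons around the square. The graph consists of two cycles of length $12$, one for each cyclic order, and a transposition interchanges them.
So $\ker\mathcal L$ is spanned by one totally symmetric and one totally antisymmetric function.
The first cannot be combined with three spins into an antisymmetric state, and the second requires $S=\frac32$. Hence $\mu_3^{3/2}=0$ and $\mu_3^{1/2}\ge2-\sqrt3$. This gives $E_3=E_3^{3/2}<E_3^{1/2}$.

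Let $n=4$. An antisymmetric vector is determined by its value in $(\C^2)^{\otimes4}$ at the well $s=\mathrm{id}$. If $\pi_{ij}$ denotes the exchange of two spins, $\mathcal L$ acts on this value as
\[
4+\pi_{12}+\pi_{23}+\pi_{34}+\pi_{41}=6+S(S+1)-S_{13}(S_{13}+1)-S_{24}(S_{24}+1),
\]
where $S_{13},S_{24}\in\{0,1\}$ are the spins of the two diagonals.
The lowest eigenvalue is $2$. It is simple and has $S=0$, and all other eigenvalues are at least $4$. Thus the ground state of $H_4(V)$ is a nondegenerate singlet.

For $N=4$, \eqref{eq.upper} now gives
\[
\alpha_0^2\ge\Sigma_4^0-E_4=E_3^{1/2}-E_4>E_3-E_4 .
\]
For $N=3$, it gives $\alpha_0^2\ge E_2^1-E_3$. The spatial ground state of two electrons is nondegenerate and positive, hence symmetric, so that $E_2^1>E_2$.
Finally, the eigenvalues in each spin sector depend continuously on the potential in $L^2+L^\infty$. All the strict inequalities between them therefore persist under small perturbations.
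\end{proof}

\end{document}
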